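\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\BV}{{\rm BV}}
\newcommand{\AC}{{\rm AC}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\title{Quasi-static cohesive fracture of a bar:\\ an elementary existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonacini, Conti and Iurlano on the existence of quasi-static evolutions for one-dimensional cohesive fracture with memory. By comparing a crack with the configurations in which its opening is erased or doubled, we show that new cracks cannot be arbitrarily small. The whole construction can then be carried out with a bounded number of jumps, and needs no compactness, lower semicontinuity or regularity theorem in $\BV$. The same proof applies when the threshold for irreversibility is zero.
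\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

In the variational theory of Francfort and Marigo \cite{FraMar}, a slowly loaded body breaks according to three rules: cracks do not heal, the configuration at each time has least energy among those compatible with the existing cracks, and the total energy changes only through the work of the loads. For brittle materials, evolutions obeying these rules were constructed in \cite{DMToa,FraLar,DMFraToa}. For cohesive materials in the sense of Barenblatt \cite{Bar} the cost of a crack depends on its opening, so irreversibility has to be expressed through a record of past openings. Existence results on a prescribed crack path, for different choices of this record, can be found in \cite{DMZan,CagToa,CriLazOrl}.

Bonacini, Conti and Iurlano \cite{BCI} treated a bar in which the position of the cracks is free. Their energy is the relaxation in $\BV(0,1)$ of
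\begin{equation}\label{intro1}
\int_0^1|u'|^2\de x+\sum_{x\in[0,1]}g\bigl(|[u](x)|,s(x)\bigr)+\gamma\int_0^1|u-w(t)|^2\de x ,
\end{equation}
where $[u]$ is the jump of the displacement and $s(x)$ stores the largest previous opening at $x$, provided it exceeded a threshold $\bar s>0$. Their main theorem \cite[Theorem~4.1]{BCI} asserts that a quasi-static evolution exists. To our knowledge no other proof of it has appeared. The recent theorem of Crismale and Friedrich \cite{CriFri}, which allows for free cracks in any dimension, requires the surface density to have a positive limit at zero opening, whereas in \eqref{intro1} the function $g_0:=g(\cdot,0)$ vanishes linearly at the origin.

This linear behaviour is the source of most of the work in \cite{BCI}, since it lets many small jumps accumulate into a diffuse deformation. The proof given there establishes a relaxation theorem, based on \cite{AFP,BBB}, in order to solve the incremental problems in $\BV$. It then shows that minimizers have no Cantor part, and that clusters of small jumps do not create a large one as the time step tends to zero. The energy balance uses two further tools from \cite{DMFraToa}: an argument for the convergence of the stresses, and the approximation of Lebesgue integrals by Riemann sums.

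\medskip
In this paper we prove the full statement (Theorem~\ref{thm:evolution} below) without any of these steps. We minimize the unrelaxed energy \eqref{intro1} among functions with at most $N$ new jumps. If a minimizer has a new jump of size $a$, we replace it once by $0$ and once by $2a$, and add the two minimality inequalities. The linear terms cancel, leaving
\begin{equation}\label{intro2}
2g_0(a)-g_0(2a)\le 2(1+\gamma)a^2 .
\end{equation}
Under the assumptions of \cite{BCI} this is false for small $a>0$. Hence the number of new jumps is bounded independently of $N$, and the constraint can be dropped. From then on we only follow the positions and sizes of finitely many jumps, together with a strain in $L^2$. The power of the loads is an affine function of the state, so it passes to weak limits. The space $\BV$ enters once, in the verification that it contains no better competitors. As a by-product, the value $\bar s=0$ is admissible for all $\gamma\ge0$; in \cite{BCI} this possibility is noted only for $\gamma=0$.

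Several ideas are taken from earlier work. Lower bounds on the nonzero entries of a minimizer, deduced from second-order conditions, are well known in nonconvex regularized least squares \cite{Nik,CXY}. Inequality \eqref{intro2} is a finite-difference form of that argument, for which $g_0$ need not be concave or differentiable. For related static problems, under different assumptions on the density, Pieper and Petrosyan \cite{PiePet} and Giga, Kubo, Kuroda, Okamoto and Sakakibara \cite{GKKOS} proved that minimizers have finitely many atoms or jumps; minimization with a bounded number of jumps also appears in \cite{GKKOS}. From \cite{BCI} we keep the incremental scheme, the merging of two cracks to bound their distance from below, and the transfer of the jumps of a competitor. The use of a closed set of stable states is standard for rate-independent systems \cite{MieRou}. Finally, we select the displacement through the upper limit of the powers as in \cite{DMFraToa}, and we differentiate a two-sided energy estimate in the manner of \cite{DMToa}.

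We do not revisit the other results of \cite{BCI}, namely the full relaxation theorem, the regularity of arbitrary $\BV$ minimizers and the phase-field derivation of $g$. None of them is used here.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sect:setting} describes the model. The incremental problems are solved in Section~\ref{sect:discrete}, and the existence theorem is stated and proved in Section~\ref{sect:continuous}. The comparison with competitors in $\BV$, which relies only on Section~\ref{sect:setting}, is given in Section~\ref{sect:relaxed}.

\medskip\noindent\textbf{Notation.}
For a function $u$ of bounded variation we write $Du=u'\de x+D^cu+\sum_{x\in J_u}[u](x)\delta_x$, where $D^cu$ is the Cantor part, $[u]:=u^+-u^-$ and $J_u:=\{[u]\neq0\}$, see \cite{AFP}. The characteristic function of $(x,\infty)$ is denoted by $H_x$, and $\vee$, $\wedge$ stand for maximum and minimum. A set is \emph{$d$-separated} if any two distinct points of it are at distance at least $d$.

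\section{Evolution with finitely many cracks: setting and hypotheses}\label{sect:setting}

Let $g:[0,\infty)^2\to[0,\infty)$ and $g_0:=g(\cdot,0)$. We make the following hypotheses:
\begin{itemize}
\item[(g1)] $g$ is continuous and nondecreasing in each variable, and $g(a,\sigma)=g_0(a)$ whenever $a\ge\sigma$;
\item[(g2)] $g_0(a)=\ell a-\tilde\ell a^p+o(a^p)$ as $a\to0^+$, with $\ell,\tilde\ell>0$ and $1<p<2$;
\item[(g3)] $g(a+a',\sigma)\le g_0(a)+g(a',\sigma)$, with strict inequality when $a>0$ and $a'\vee\sigma>0$.
\end{itemize}
These are the assumptions of \cite{BCI}, except for a normalization of $g$ at infinity which we do not need. They imply that $g_0(0)=0$ and $g_0(a)>0$ for $a>0$. Moreover $g_0(a)\le ng_0(a/n)\to\ell a$, so that
\begin{equation}\label{linear}
g_0(a)\le\ell a\qquad\text{for all }a\ge0 .
\end{equation}

We fix $T>0$, $\gamma\ge0$, a threshold $\bar s\ge0$, and data
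\[
b\in\AC([0,T];\R^2),\qquad w\in\AC([0,T];L^\infty(0,1)).
\]
The pair of boundary values $b(t)=(b(t,0),b(t,1))$ is identified with its affine interpolation on $[0,1]$. Primes denote derivatives in space and dots denote derivatives in time, the latter taken in $L^2(0,1)$. We set
\[
M:=\max_{t\in[0,T]}\bigl(\|b(t)\|_\infty\vee\|w(t)\|_\infty\bigr).
\]
A \emph{memory} is a function $s:[0,1]\to[0,\infty)$ for which $\Gamma_s:=\{s>0\}$ is finite. The total energy of $u\in\BV(0,1)$ at time $t$, given the memory $s$, is
\begin{equation}\label{defE}
\E(t,u,s):=\int_0^1h(u')\de x+\ell|D^cu|(0,1)+\sum_{x\in[0,1]}g\bigl(|[u](x)|,s(x)\bigr)+\gamma\int_0^1|u-w(t)|^2\de x .
\end{equation}
Here the boundary condition is encoded in the jumps $[u](0):=u^+(0)-b(t,0)$ and $[u](1):=b(t,1)-u^-(1)$, while $h(\xi):=\xi^2$ for $|\xi|\le\ell/2$ and $h(\xi):=\ell|\xi|-\ell^2/4$ otherwise. In the notation of \cite{BCI}, $\E(t,u,s)=\Phi(u;\Gamma_s,s,b(t))+\gamma\|u-w(t)\|_{L^2}^2$.

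\medskip
We shall work with the unknown $z=u-b(t)$, extended by zero to $\R$, whose jumps on $[0,1]$ are exactly those of $u$, endpoints included. Let $X$ be the vector space of functions on $\R$ which vanish outside $[0,1]$ and have the form
\begin{equation}\label{defX}
z(x)=\int_0^xz'(y)\de y+\sum_{i=1}^ma_iH_{x_i}(x),\qquad m\in\N,\quad a_i\in\R,\quad x_i\in[0,1],
\end{equation}
with $z'\in L^2(0,1)$ extended by zero. In the Hilbert space $L^2(0,1)\times L^2(0,1)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$, we consider
\[
Az:=(z',\sqrt\gamma\,z),\qquad f(t):=\bigl(-b'(t),\sqrt\gamma\,(w(t)-b(t))\bigr).
\]
For $z\in X$, the unrelaxed energy \eqref{intro1} of $u=z+b(t)$ is then
\[
F(t,z,s):=\|Az-f(t)\|^2+G(z,s),\qquad G(z,s):=\sum_{x\in[0,1]}g\bigl(|[z](x)|,s(x)\bigr),
\]
and by the definition of $h$
\begin{equation}\label{FE}
F(t,z,s)=\E(t,u,s)+\int_0^1\bigl(|u'|-\tfrac\ell2\bigr)_+^2\de x .
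\end{equation}
The map $f$ is absolutely continuous with values in a Hilbert space, hence differentiable almost everywhere. We put $\dot f:=0$ at the remaining times. Then
\begin{equation}\label{power}
F(t,z,s)-F(r,z,s)=\int_r^tP(\rho,z)\de\rho,\qquad\text{where }P(\rho,z):=2\langle f(\rho)-Az,\dot f(\rho)\rangle .
\end{equation}

\begin{remark}\label{rmk:compact}
Let $z_n\in X$ be written as in \eqref{defX}, with $m$ independent of $n$, with $z_n'$ bounded in $L^2$ and with bounded amplitudes $a_i^n$. Along a subsequence we have $z_n'\wto z'$, $a_i^n\to a_i$ and $x_i^n\to x_i$. These limits define through \eqref{defX} a function $z$, to which $z_n$ converges boundedly and almost everywhere. In particular $z\in X$ and $Az_n\wto Az$.
\end{remark}

\section{Evolution with finitely many cracks: discrete time}\label{sect:discrete}

By (g2) we have $2g_0(a)-g_0(2a)=(2^p-2)\tilde\ell a^p+o(a^p)$. Since $1<p<2$, there is $a_*>0$, depending only on $g_0$ and $\gamma$, such that
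\begin{equation}\label{defa}
2g_0(a)-g_0(2a)>2(1+\gamma)a^2\qquad\text{for }0<a<a_* .
\end{equation}
The next proposition is the key step of the paper.

\begin{proposition}[New cracks are not small]\label{prop:min}
Let $t\in[0,T]$ and let $s$ be a memory. Then $F(t,\cdot,s)$ has a minimizer $z$ in $X$ with $|z+b(t)|\le M$ on $(0,1)$. Every minimizer in $X$ satisfies
\begin{equation}\label{gap}
\|Az-f(t)\|\le\|f(t)\|,\qquad |[z](x)|\ge a_*\quad\text{for all }x\in J_z\setminus\Gamma_s .
\end{equation}
\end{proposition}

\begin{proof}
We first minimize in $X_N:=\{z\in X:\#(J_z\setminus\Gamma_s)\le N\}$, for a fixed $N\in\N$. Truncating $u=z+b(t)$ at the levels $\pm M$ increases none of $|u'|$, $|[u]|$ and $|u-w(t)|$. Hence there is a minimizing sequence with $|z_n+b(t)|\le M$, and so with $|[z_n]|\le2M$. We write $z_n$ in the form \eqref{defX}, using as sites the points $x_1,\dots,x_j$ of $\Gamma_s$ followed by $N$ distinct points outside $\Gamma_s$; some amplitudes may be zero. Remark~\ref{rmk:compact} gives a subsequence with limit $z\in X_N$, and
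\[
\lim_{n\to\infty}G(z_n,s)=\sum_{i\le j}g(|a_i|,s(x_i))+\sum_{i>j}g_0(|a_i|)\ge G(z,s),
\]
where (g1) and (g3) are used to combine sites with the same limit. Since the norm is weakly lower semicontinuous, $z$ is a minimizer in $X_N$, and $|z+b(t)|\le M$.

Let now $z$ be any minimizer in $X_N$, let $x\in J_z\setminus\Gamma_s$ and $a:=|[z](x)|$. The function $\varphi(y):=H_x(y)-(0\vee y\wedge1)$ belongs to $X$, its only jump is a unit jump at $x$, and $\|A\varphi\|^2\le1+\gamma$. Both competitors $z\pm a\varphi$ lie in $X_N$, and their openings at $x$ are $0$ and $2a$. By the parallelogram identity,
\[
0\le F(t,z+a\varphi,s)+F(t,z-a\varphi,s)-2F(t,z,s)=2a^2\|A\varphi\|^2+g_0(2a)-2g_0(a).
\]
Thus $a\ge a_*$ by \eqref{defa}. We next compare $z$ with $0$. As $g(|[z]|,s)\ge g(0,s)$ on $\Gamma_s$, we find
\[
\|Az-f(t)\|^2+g_0(a_*)\,\#(J_z\setminus\Gamma_s)\le\|f(t)\|^2 .
\]
This proves \eqref{gap} for minimizers in $X_N$. It also shows that, whatever $N$ is, they belong to $X_{N_0}$, where $N_0$ is the integer part of $\|f(t)\|^2/g_0(a_*)$. A minimizer in $X_{N_0}$ is therefore a minimizer in $X=\bigcup_NX_N$. Finally, any minimizer in $X$ is a minimizer in some $X_N$, and hence satisfies \eqref{gap}.
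\end{proof}

We now define the discrete evolution. Given $n\ge1$, let $t^k:=kT/n$ and $s^{-1}:=0$. For $k=0,\dots,n$ we choose a minimizer $z^k$ of $F(t^k,\cdot,s^{k-1})$ in $X$ with $|z^k+b(t^k)|\le M$, and we set
\begin{equation}\label{update}
s^k(x):=\begin{cases}
s^{k-1}(x)\vee|[z^k](x)|&\text{if }|[z^k](x)|>\bar s,\\
s^{k-1}(x)&\text{otherwise.}
\end{cases}
\end{equation}
The same $z^0$, and hence the same $s^0$, is used for all $n$.

By (g3), continuity and compactness, there is $c_*>0$ such that
\begin{equation}\label{defc}
g(a+a',\sigma)\le g_0(a)+g(a',\sigma)-c_*\qquad\text{if }a,a',\sigma\in[0,2M],\quad a\ge a_*,\quad a'\vee\sigma\ge a_* .
\end{equation}
Let $d:=c_*/(1+16\gamma M^2)$. We denote by $\St$ the set of triples $(t,z,s)$, made of a time, a function in $X$ and a memory, such that
\begin{itemize}
\item[(S1)] $z$ minimizes $F(t,\cdot,s)$ in $X$, and $|z+b(t)|\le M$ on $(0,1)$;
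\item[(S2)] $|[z]|\le s\vee\bar s$ on $[0,1]$, and $a_*\vee\bar s\le s\le2M$ on $\Gamma_s$;
\item[(S3)] $J_z\cup\Gamma_s$ is $d$-separated.
\end{itemize}

\begin{proposition}\label{prop:discrete}
We have $(t^k,z^k,s^k)\in\St$ for $k=0,\dots,n$, and for $k\ge1$
\begin{equation}\label{step}
F(t^k,z^k,s^k)\le F(t^{k-1},z^{k-1},s^{k-1})+\int_{t^{k-1}}^{t^k}P(\rho,z^{k-1})\de\rho .
\end{equation}
\end{proposition}

\begin{proof}
Where $s^k$ and $s^{k-1}$ differ, both are at most $|[z^k]|$. Hence (g1) and the minimality of $z^k$ give
\[
F(t^k,z^k,s^k)=F(t^k,z^k,s^{k-1})\le F(t^k,v,s^{k-1})\le F(t^k,v,s^k)\qquad\text{for all }v\in X .
\]
This yields (S1). The first inequality with $v=z^{k-1}$, together with \eqref{power}, yields \eqref{step}. Property (S2) follows by induction from \eqref{update}, \eqref{gap} and the bound $|[z^k]|\le2M$.

We prove (S3) by induction as well. Let $x\ne y$ belong to $J_{z^k}\cup\Gamma_{s^k}=J_{z^k}\cup\Gamma_{s^{k-1}}$. If both lie in $\Gamma_{s^{k-1}}$, the inductive hypothesis applies. Otherwise we may assume $x\notin\Gamma_{s^{k-1}}$, and we set $a:=[z^k](x)$, $a':=[z^k](y)$, $\sigma:=s^{k-1}(y)$. By \eqref{gap} and (S2), inequality \eqref{defc} applies to $(|a|,|a'|,\sigma)$. The competitor $v:=z^k+a(H_y-H_x)$, in which the jump at $x$ has been moved to $y$, thus lowers $G(\cdot,s^{k-1})$ by at least $c_*$. It has the same strain as $z^k$ and differs from $z^k$ only between $x$ and $y$, where $|v+b(t^k)-w(t^k)|\le4M$. Minimality gives $c_*\le16\gamma M^2|x-y|$, whence $|x-y|\ge d$.
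\end{proof}

\section{Evolution with finitely many cracks: continuous time}\label{sect:continuous}

We can now state the existence result. For $\bar s>0$ and $b\in H^1([0,T];\R^2)$, assertions (i)--(vi) are those of \cite[Theorem~4.1]{BCI}.

\begin{theorem}[Quasi-static evolution]\label{thm:evolution}
Let $g$, $b$, $w$, $\gamma\ge0$ and $\bar s\ge0$ be as in Section~\ref{sect:setting}. There are displacements $u(t)\in\BV(0,1)$ and memories $s(t)$, with finite crack sets $\Gamma(t):=\Gamma_{s(t)}$, such that the following hold for every $t\in[0,T]$:
\begin{itemize}
\item[(i)] $\|u(t)\|_\infty\le M$, and $\bar s\le s(t)\le2M$ on $\Gamma(t)$;
\item[(ii)] (irreversibility) $\Gamma(r)\subset\Gamma(t)$ and $s(r)\le s(t)$ for $0\le r\le t$;
\item[(iii)] $u(0)$ minimizes $\E(0,\cdot,0)$ in $\BV(0,1)$, $\Gamma(0)=\{x\in[0,1]:|[u(0)](x)|>\bar s\}$, and $s(0)=|[u(0)]|$ on $\Gamma(0)$;
\item[(iv)] $\{x\in[0,1]:|[u(t)](x)|>\bar s\}\subset\Gamma(t)$, and $|[u(t)]|\le s(t)$ on $\Gamma(t)$;
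\item[(v)] (equilibrium) $u(t)$ minimizes $\E(t,\cdot,s(t))$ in $\BV(0,1)$;
\item[(vi)] (energy balance)
\begin{multline*}
\E(t,u(t),s(t))=\E(0,u(0),s(0))\\
+\int_0^t\!\int_0^1\Bigl(h'(u'(r))\,\dot b'(r)+2\gamma\,(u(r)-w(r))(\dot b(r)-\dot w(r))\Bigr)\de x\de r .
\end{multline*}
\end{itemize}
In addition $u(t)$ has no Cantor part, $|u'(t)|\le\ell/2$ almost everywhere, and the jump points of $u(t)$ together with $\Gamma(t)$ form a $d$-separated set, with $d>0$ independent of $t$ and $\bar s$.
\end{theorem}

The passage to the limit rests on the compactness of $\St$. We identify a memory $s$ with the measure $\sum_xs(x)\delta_x$ on $[0,1]$.

\begin{lemma}\label{lem:compact}
Every sequence $(t_n,z_n,s_n)\in\St$ has a subsequence such that, for some $(t,z,s)\in\St$,
\[
t_n\to t,\qquad Az_n\wto Az,\qquad s_n\stackrel{*}{\wto}s,\qquad F(t_n,z_n,s_n)\to F(t,z,s).
\]
\end{lemma}

\begin{proof}
By (S3) we may assume that $J_{z_n}\cup\Gamma_{s_n}$ consists of $m$ distinct points $x_1^n,\dots,x_m^n$, with $m$ independent of $n$. By \eqref{gap} and (S1), Remark~\ref{rmk:compact} applies with these sites and provides $z\in X$. We may also assume that $t_n\to t$ and that each sequence $s_n(x_i^n)$ converges. The limit sites $x_i$ are $d$-separated, so that $[z_n](x_i^n)\to[z](x_i)$. We define $s(x_i):=\lim_ns_n(x_i^n)$ and $s:=0$ elsewhere. Then $s_n\stackrel{*}{\wto}s$ and $G(z_n,s_n)\to G(z,s)$, and (S2), (S3) and the bound in (S1) pass to the limit.

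To prove minimality, we take $v\in X$ and set
\[
v_n:=v+\sum_{i=1}^m[v](x_i)\bigl(H_{x_i^n}-H_{x_i}\bigr)\in X .
\]
Then $Av_n\to Av$ strongly. For large $n$ the points $x_i^n$ avoid the finite set $Y:=J_v\setminus\{x_1,\dots,x_m\}$, and so
\[
G(v_n,s_n)=\sum_{y\in Y}g_0(|[v](y)|)+\sum_{i=1}^mg\bigl(|[v](x_i)|,s_n(x_i^n)\bigr)\to G(v,s).
\]
Consequently
\[
F(t,z,s)\le\liminf_{n\to\infty}F(t_n,z_n,s_n)\le\limsup_{n\to\infty}F(t_n,z_n,s_n)\le\lim_{n\to\infty}F(t_n,v_n,s_n)=F(t,v,s).
\]
This proves (S1), and the choice $v=z$ gives the convergence of the energies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evolution}]
For $t\in[0,T]$ let $(\tau_n(t),z_n(t),s_n(t)):=(t^k,z^k,s^k)\in\St$, where $t^k$ is the last point of the grid of step $T/n$ with $t^k\le t$. By \eqref{gap}, for all $(t,z,s)\in\St$ and all $\rho\in[0,T]$,
\begin{equation}\label{dom}
|P(\rho,z)|\le\kappa(\rho):=6\,\|\dot f(\rho)\|\max_{[0,T]}\|f\|,\qquad\kappa\in L^1(0,T).
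\end{equation}

\medskip\noindent\textit{Step 1: the memory.}
The measures $s_n(t)$ are nondecreasing in $t$ and have mass at most $2M(1+1/d)$. We apply Helly's selection theorem to the monotone functions $t\mapsto\int\psi\de s_n(t)$, with $\psi$ in a countable dense subset of the nonnegative continuous functions on $[0,1]$. This gives a subsequence, not relabelled, such that $s_n(t)\stackrel{*}{\wto}s(t)$ for every $t$. The limit is nondecreasing in $t$, it satisfies $s(0)=s^0$, and each $s(t)$ is a memory by Lemma~\ref{lem:compact}.

We define $E(t):=\min_XF(t,\cdot,s(t))$. Since Lemma~\ref{lem:compact} applies to any subsequence and always produces the limit energy $E(t)$,
\begin{equation}\label{convE}
F(\tau_n(t),z_n(t),s_n(t))\to E(t)\qquad\text{for every }t\in[0,T].
\end{equation}

\medskip\noindent\textit{Step 2: the displacement.}
The function $\theta(t):=\limsup_nP(t,z_n(t))$ is measurable, and $|\theta|\le\kappa$. For each $t>0$ we apply Lemma~\ref{lem:compact} to a subsequence along which this upper limit is attained. As $P(t,z)$ is a weakly continuous function of $Az$, we obtain $z(t)\in X$ with
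\begin{equation}\label{select}
(t,z(t),s(t))\in\St,\qquad P(t,z(t))=\theta(t).
\end{equation}
For $t=0$ the same holds with $z(0):=z^0$.

\medskip\noindent\textit{Step 3: the derivative of the energy.}
We claim that for $0\le r<t\le T$
\begin{equation}\label{sandwich}
\int_r^tP(\rho,z(t))\de\rho\le E(t)-E(r)\le\int_r^t\theta(\rho)\de\rho .
\end{equation}
Since $s(r)\le s(t)$, we have $E(r)\le F(r,z(t),s(r))\le F(r,z(t),s(t))$, and the first inequality follows from \eqref{power}. For the second, we sum \eqref{step} over the steps between $\tau_n(r)$ and $\tau_n(t)$ and let $n\to\infty$, using \eqref{convE} and Fatou's lemma with the majorant \eqref{dom}.

By \eqref{sandwich} we have $|E(t)-E(r)|\le\int_r^t\kappa\de\rho$, so $E$ is absolutely continuous. Let $t\in(0,T)$ be a Lebesgue point of $\theta$ at which $E$ and $f$ are differentiable. The left-hand side of \eqref{sandwich} equals $\|Az(t)-f(t)\|^2-\|Az(t)-f(r)\|^2$. Dividing by $t-r$ and letting $r\uparrow t$ we therefore obtain
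\[
P(t,z(t))\le\dot E(t)\le\theta(t).
\]
By \eqref{select} both inequalities are equalities. Hence
\begin{equation}\label{balance}
E(t)=E(0)+\int_0^tP(r,z(r))\de r\qquad\text{for every }t\in[0,T].
\end{equation}

\medskip\noindent\textit{Step 4: conclusion.}
Let $u(t):=z(t)+b(t)$ on $(0,1)$; this function has no Cantor part. Assertions (i) and (iv) and the separation property follow from (S1)--(S3), and (ii) was obtained in Step~1. By \eqref{FE} and Proposition~\ref{prop:relaxed} below,
\[
\E(t,u(t),s(t))+\int_0^1\bigl(|u'(t)|-\tfrac\ell2\bigr)_+^2\de x=E(t)\le\E(t,v,s(t))\qquad\text{for all }v\in\BV(0,1).
\]
This proves (v). The same argument, applied to the minimizer $z^0$ of $F(0,\cdot,0)$, gives the first assertion of (iii); the others follow from $s(0)=s^0$ and \eqref{update}. Finally, the choice $v=u(t)$ shows that $|u'(t)|\le\ell/2$ almost everywhere and that $E(t)=\E(t,u(t),s(t))$. In particular $h'(u'(t))=2u'(t)$. Since for almost every $r$
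\[
P(r,z(r))=\int_0^1\Bigl(2u'(r)\,\dot b'(r)+2\gamma\,(u(r)-w(r))(\dot b(r)-\dot w(r))\Bigr)\de x,
\]
identity \eqref{balance} is exactly (vi).
\end{proof}

\begin{remark}
If $\bar s<a_*$, then by \eqref{gap} and (S2) the rule \eqref{update} reduces to $s^k=s^{k-1}\vee|[z^k]|$. All small thresholds thus lead to the same discrete evolutions as $\bar s=0$.
\end{remark}

\section{Comparison with the relaxed energy}\label{sect:relaxed}

It remains to check that general $\BV$ competitors do not lower the minimum. This is the elementary half of the relaxation formula (compare \cite{BBB} and \cite[Theorem~5.1]{BCI}), and we prove it directly by concentrating the inelastic part of the derivative at finitely many points.

\begin{proposition}\label{prop:relaxed}
For every $t\in[0,T]$, every memory $s$ and every $v\in\BV(0,1)$,
\[
\inf_{z\in X}F(t,z,s)\le\E(t,v,s).
\]
\end{proposition}

\begin{proof}
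Let $e:=(-\frac\ell2)\vee v'\wedge\frac\ell2$, so that $h(v')=e^2+\ell|v'-e|$. On $[0,1]$ we consider the finite measures
\begin{align*}
\mu&:=(v'-e)\de x+D^cv+\sum_{x\notin\Gamma_s}[v](x)\,\delta_x,\\
\lambda&:=\ell|v'-e|\de x+\ell|D^cv|+\sum_{x\notin\Gamma_s}g_0(|[v](x)|)\,\delta_x .
\end{align*}
The function $g_0$ is nondecreasing, continuous and subadditive, hence countably subadditive. Together with \eqref{linear}, this gives $g_0(|\mu(I)|)\le\lambda(I)$ for every interval $I\subset[0,1]$.

The extension by zero $\zeta$ of $v-b(t)$ has derivative
\[
D\zeta=(e-b'(t))\chi_{(0,1)}\de x+\sum_{x\in\Gamma_s}[v](x)\,\delta_x+\mu .
\]
We split $[0,1]$ into disjoint intervals $I_1,\dots,I_n$ of length $1/n$ and pick $y_j\in I_j\setminus\Gamma_s$. Let $z_n$ be the function which vanishes on $(-\infty,0)$ and whose derivative is obtained from $D\zeta$ by replacing $\mu$ with $\sum_j\mu(I_j)\delta_{y_j}$. Each $I_j$ keeps its mass. Therefore $z_n$ vanishes also on $(1,\infty)$, so that $z_n\in X$, and $|z_n-\zeta|\le|\mu|(I_j)$ almost everywhere on $I_j$. It follows that $\|z_n-\zeta\|_{L^2}^2\le|\mu|([0,1])^2/n\to0$. Moreover
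\[
F(t,z_n,s)\le\int_0^1e^2\de x+\lambda([0,1])+\sum_{x\in\Gamma_s}g\bigl(|[v](x)|,s(x)\bigr)+\gamma\int_0^1|z_n+b(t)-w(t)|^2\de x,
\]
and the right-hand side converges to $\E(t,v,s)$ as $n\to\infty$.
\end{proof}

\frenchspacing
\end{document}
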